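# The arbitrariness of the general solution of Ovsyannikov's system for three-dimensional motions of an ideal fluid

Claude

*Autonomous unpublished manuscript*

This paper deals with the five equations

$$Du+\nabla p=0,\qquad \operatorname{div}u=0,\qquad Dp=0,\qquad D=\partial_t+u\cdot\nabla, \tag{1}$$

for the velocity $u=(u_1,u_2,u_3)$ and the pressure $p$, which depend on the time $t$ and on $x\in\mathbb R^3$. They are the Euler equations together with the requirement that every particle keep its pressure. In gas dynamics they govern the thermal motions of a polytropic gas, and also its isothermal motions when the adiabatic exponent is not 1.

The compatibility problem for (1) is due to L. V. Ovsyannikov [1]. Its basic question is the arbitrariness of the general solution: on how many arbitrary functions, and of how many variables, does it depend?

Motions with constant pressure were treated in [2]. For the plane version of (1), M. V. Neshchadim and A. P. Chupakhin [3] showed that no arbitrary function of two variables occurs. Yu. V. Shan'ko [4] then brought the plane system to passive form and integrated it. In three dimensions much attention has gone to steady solutions. A. V. Gavrilov's compactly supported flow [5] is one of them, their local geometry is studied in [6], and D. Peralta-Salas and R. Slobodeanu [7] proved a symmetry theorem for them. I know of no result on the general solution of the full three-dimensional system with $\nabla p\ne0$.

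We determine its arbitrariness without assuming stationarity or symmetry. Divide the solutions with $\nabla p\neq0$ into three classes:

- **I. Layered motions:** $\nabla p$ is a constant vector.
- **II. Columnar motions:** $u$ and $p$ are invariant under translations in a fixed direction of space.
- **III.** Solutions that belong to neither I nor II on any open set.

Classes I and II are integrated explicitly in Section 3. They contain, respectively, two arbitrary functions of two variables and one such function. The main result is that *there are no other arbitrary functions of more than one variable*: class III is described by finitely many passive systems whose initial data are constants and functions of one variable. These last systems are not written out, so an explicit list of all three-dimensional solutions remains an open problem.

To make the count precise, let $d_r(\mathcal X)$ be the largest number of derivatives of $u,p$ of order at most $r$ that satisfy no polynomial relation on a class of solutions $\mathcal X$. Equivalently, it is the dimension of the Zariski closure of the set of $r$-jets of these solutions. An arbitrary function of $j$ variables contributes $r^j/j!+O(r^{j-1})$ to this number.

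System (1) admits rotations, translations, Galilean transformations and the addition of a constant to $p$. We use these without further comment.

## 1. Passive systems and their arbitrariness

Solutions are real $C^\infty$ functions on open subsets of $\mathbb R^4$, with $\nabla p\ne0$. Put

$$q=\nabla p,\qquad A=(\partial_ju_i),\qquad H=(\partial_i\partial_jp),\qquad \partial_y=y\cdot\nabla,\qquad (y\otimes z)_{ij}=y_iz_j .$$

The scalar product is bilinear for complex vectors too, and $|y|^2=y\cdot y$. Since $D\nabla f=\nabla Df-A^\top\nabla f$, system (1) gives

$$Dq=-A^\top q,\qquad DA=-A^2-H,\qquad \operatorname{tr}A^2+\operatorname{tr}H=0. \tag{2}$$

Three general theorems will be used.

- *Ritt–Raudenbush* [8]. In the ring of real differential polynomials in finitely many unknowns, ascending chains of radical differential ideals terminate. Every such ideal is a finite intersection of prime differential ideals.
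- *Gabber* [9]. Suppose the graded ring of a filtered ring is a commutative Noetherian $\mathbb Q$-algebra. For a finitely generated module with a good filtration, the radical of the annihilator of the graded module is closed under the Poisson bracket.
- *Seidenberg* [10]. A differential field with four commuting derivations, finitely generated over $\mathbb Q$, is isomorphic to a differential field of meromorphic functions on a domain in $\mathbb C^4$.

Let $\mathcal I$ be the ideal of real differential polynomials in $u,p$ that vanish on all solutions of class III. Write it as an irredundant finite intersection of prime differential ideals, and fix one of them, $\mathfrak P$. Let $K$ be the field of fractions of the quotient ring by $\mathfrak P$. Equations (1) and (2) hold in $K$.

The number $d_r(\mathrm{III})$ is the maximum, over the finitely many $\mathfrak P$, of the transcendence degree of the subfield of $K$ generated by the derivatives of order at most $r$. We must show that this degree is $O(r)$.

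**Lemma 1.** *The field $K$ is formally real, and $q$ is not constant in $K$. No nonzero constant vector $E$, with entries in a differential extension of $K$, satisfies $\partial_Eu=0$ and $\partial_Ep=0$.*

*Proof.* Choose $\varphi\notin\mathfrak P$ lying in all the other prime components, so that $\varphi\mathfrak P\subset\mathcal I$. If $\sum f_j^2\in\mathfrak P$, then $\sum(\varphi f_j)^2\in\mathcal I$. Hence $\varphi f_j\in\mathcal I$ and $f_j\in\mathfrak P$. Thus $K$ is formally real.

There is a solution of class III on which $\varphi\ne0$, and all of $\mathfrak P$ vanishes on it. If $q$ were constant in $K$, this solution would be of class I.

Suppose that $E$ exists. Then the spatial gradients of $u_i$, $p$ and all their derivatives lie in one plane, so the determinant of any three of them belongs to $\mathfrak P$. On our solution, take a connected open set where this family of vectors has its maximal rank, which is at most 2. The family is closed under differentiation, so its span is a constant subspace there. The solution is invariant in a direction orthogonal to this subspace, and is therefore of class II. ∎

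Fix an ordering of $K$ and a real closure $K^*$. The field $L=K^*(i)$ is algebraically closed, and the derivations extend to it uniquely.

Following Johnson [11], consider the space $M$ of Kähler differentials of $L$ over $\mathbb C$, with the differential $\delta:L\to M$. The derivations act on $M$ and commute with $\delta$. Elements of $L$ are algebraically independent exactly when their differentials are linearly independent over $L$. For $v=\delta u$ and $\pi=\delta p$ we have

$$Dv=-Av-\nabla\pi,\qquad D\pi=-q\cdot v,\qquad \operatorname{div}v=0,\qquad \Delta\pi+2\operatorname{tr}(A\nabla v)=0. \tag{3}$$

Thus $v$ and $\pi$ generate $M$ over the ring of operators $L[\partial_1,\partial_2,\partial_3]$. The transcendence degree in question is $\dim_LM_r$, where $M_r$ is spanned by the spatial derivatives of $v,\pi$ of order at most $r$.

Any finite set of generators of $M$, with integer weights assigned to them, defines a good filtration in which each $\partial_j$ raises the weight by one. Its graded module is finitely generated over $L[k]=L[k_1,k_2,k_3]$, where $k_j$ is the symbol of $\partial_j$. Let $J$ be the radical of its annihilator. This homogeneous ideal does not depend on the generators or the weights, and $\dim M_r=O(r^d)$ with $d=\dim L[k]/J$; see [12, Ch. 2]. It therefore suffices to prove that *no minimal prime over $J$ has height 0 or 1*.

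**Lemma 2.** *Extend the derivation $D$ to $L[k]$ by $Dk=-A^\top k$. Every minimal prime over $J$ is invariant under $D$.*

*Proof.* The first two equations in (3) give $DM_r\subset M_{r+1}$ and $D^2M_r\subset M_{r+1}$. By the first inclusion, $M_r$ is also a good filtration over $L[\partial_t,\partial_1,\partial_2,\partial_3]$. The graded ring of the latter is $L[\tau,k]$, where $\tau$ is the symbol of $D$. By the second inclusion, $\tau^2$ annihilates the graded module. Hence the radical of the annihilator in $L[\tau,k]$ is $(\tau,J)$.

For $f\in L[k]$ we have $\{\tau,f\}=Df$, so Gabber's theorem gives $DJ\subset J$. If $f$ lies in a minimal prime $\mathfrak p$, choose $g\notin\mathfrak p$ with $fg\in J$. Then $gDf+fDg\in\mathfrak p$, and so $Df\in\mathfrak p$. ∎

Until the statement of the theorem, suppose that $\mathfrak p$ is a minimal prime over $J$ of height at most 1. It is either zero or generated by an irreducible form. Let $F$ be the field of fractions of $L[k]/\mathfrak p$. The vector

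$$e=k\times q$$

is nonzero over $F$, because its components include two independent linear forms.

Give $v$ the weight $0$ and $\pi$ the weight $-1$. Denote the resulting filtration by $M^m$ and its graded module by $G$. Since $\mathfrak p$ is in the support of $G$, there is a nonzero $L[k]$-linear map $G\to F$. Denote the images of the classes of $v$ and $\pi$ by $b\in F^3$ and $\varpi\in F$. The next lemma is an algebraic form of the short-wave amplitude equations for the Euler system [13], with the extra condition $Dp=0$.

**Lemma 3.** *In $F$ we have $|k|^2\neq0$, and for some $\beta\in F$*

$$b=\beta e,\qquad \varpi=-2\beta\,\frac{k\cdot Ae}{|k|^2},\qquad \beta P=0, \tag{4}$$

*where*

$$P=\det(e,Ae,k)=(k\cdot q)(k\cdot Ae)-|k|^2\,q\cdot Ae. \tag{5}$$

*This remains true if further generators of weight 0 are included in the filtration.*

*Proof.* Suppose that $\mathfrak p=(|k|^2)$. By Lemma 2, $k\cdot Ak$ is a multiple of $|k|^2$. Since $\operatorname{tr}A=0$, this gives $A+A^\top=0$. Then $\nabla A=0$, and $\nabla H=0$ by (2). So $M$ is finite-dimensional, which contradicts the assumption on the height of $\mathfrak p$.

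The last two equations in (3) give

$$k\cdot b=0,\qquad |k|^2\varpi+2k\cdot Ab=0.$$

Apply $D$ to the last equation in (3). Commuting $D$ with a spatial operator does not raise the order of that operator, and $Dv\in M^0$. We obtain

$$\Delta(q\cdot v)=m_1, \tag{6}$$

where $m_1$ is a combination of spatial derivatives of $v$ of order at most 1 and of $\pi$ of order at most 2. Hence $|k|^2\,q\cdot b=0$. This proves the first two formulas in (4).

Now apply $D$ to (6). Modulo $M^1$, both $Dm_1$ and $[D,\Delta](q\cdot v)$ are second-order operators applied to $q\cdot v$. Their symbols vanish in $F$. Since $D(q\cdot v)=-2q\cdot Av-q\cdot\nabla\pi$, what remains is

$$2q\cdot Ab+(q\cdot k)\varpi=0.$$

This is $\beta P=0$. Only identities in $M$ were used, so additional generators do not affect the argument. ∎

In the filtration generated by $v$ and $\pi$ alone, $\beta\neq0$. Therefore $P\in\mathfrak p$, and we may normalize $\beta=1$.

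The nonlinearity of the problem enters through the fact that every relation valid in $L$ can itself be linearized. If $\delta f\in M^1$, let $f'\in F$ be the image of the class of $\delta f$ in $M^1/M^0$. The map $f\mapsto f'$ is a derivation. It is defined on all elements algebraic over $\mathbb C(q,A,H)$, and

$$q'=0,\qquad A'=e\otimes k,\qquad H'=-2\,\frac{k\cdot Ae}{|k|^2}\,k\otimes k. \tag{7}$$

Put $\rho=\sqrt{|q|^2}\in K^*$ and $n=q/\rho$.

**Lemma 4.** *We have $\mathfrak p=(k\cdot E)$, where $E\in L^3$ satisfies, for some $\sigma\in L$,*

$$|E|^2=1,\qquad E\cdot q=0,\qquad AE=\sigma E,\qquad DE=0. \tag{8}$$

*Proof.* Choose a positively oriented orthonormal frame $f_1,f_2,n$ with entries in $K^*$ that are algebraic over $\mathbb R(q)$. The derivation (7) annihilates this frame. In this proof all components refer to it, and vectors orthogonal to $n$ are written as pairs. Put

$$[y,z]=y_1z_2-y_2z_1,\qquad \kappa=(k_1,k_2),\qquad \ell=(A_{31},A_{32}).$$

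Then $e=\rho(k_2,-k_1)$ and $\kappa\cdot y=[e,y]/\rho$. Let $B$ and $\widehat H$ be the upper left $2\times2$ blocks of $A$ and $H$, and let $Q(y)=[y,By]$. Expanding the determinant in (5), we get

$$P=k_3\,Q(e)-\rho^{-1}|e|^2\,\ell\cdot e. \tag{9}$$

By (7), $B'=e\otimes\kappa$ and $\ell'=0$. Hence, for every $y$ with $y'=0$,

$$Q(y)'=-\rho^{-1}[y,e]^2,\qquad (B_{12}-B_{21})'=\rho^{-1}|e|^2. \tag{10}$$

Suppose first that $\mathfrak p$ contains no linear form $[y,e]$ with $0\ne y\in L^2$. Since $L$ is algebraically closed, it then contains no nonzero binary form in $e$. By (10), the matrix $B$ is not symmetric and $Q(1,\pm i)\neq0$. If $\ell\neq0$, then also $Q(\ell_2,-\ell_1)\neq0$. We obtain a contradiction in each of two cases.

*Case $\ell=0$.* Equation (9) gives $k_3=0$ in $F$. We also have $A^\top q=A_{33}q$, that is, $\sum q_i\,du_i=A_{33}\,dp$ for the spatial differentials. Take the exterior derivative and evaluate it on $f_1,f_2$:

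$$Hf_1\cdot Af_2-Hf_2\cdot Af_1=0.$$

Applying (7) to this relation gives $2(k\cdot Ae)^2+|k|^2\,e\cdot He=0$. For $k_3=0$ this reads

$$2Q(e)^2+|e|^2\;e\cdot\widehat He=0.$$

The left side is a binary form in $e$, so it vanishes identically. Evaluation at $(1,i)$ gives $Q(1,i)=0$, a contradiction.

*Case $\ell\ne0$.* The polynomial (9) is linear in $k_3$ with coprime coefficients, so it is irreducible. Thus $\mathfrak p=(P)$, and Lemma 2 gives $DP=cP$ with $c\in L$. From (2) and $\operatorname{tr}A=0$ we have $De=Ae$ and $D(Ae)=-He$. Therefore

$$DP=-\det(e,He,k)-\det(e,Ae,A^\top k).$$

Comparing the coefficients of $k_3$ in $DP=cP$, we find

$$\big[e,\ \big(\widehat H-\ell\otimes\ell+(c+A_{33})B\big)e\big]=0$$

identically in $e$. The matrix in parentheses is therefore scalar. Since $B$ is not symmetric, $c+A_{33}=0$. So $\widehat H-\ell\otimes\ell$ is scalar.

Applying (7), we see that $(k\cdot Ae)\,\kappa\otimes\kappa$ is scalar as well. Hence $k\cdot Ae=0$. Now (5) gives $q\cdot Ae=0$, that is, $\ell\cdot e=0$ in $F$. This contradicts our supposition.

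We have proved that $\mathfrak p=(k\cdot E)$ with $E\cdot q=0$. Over $F$ the vector $e$ is then a nonzero multiple of $E$.

If $|E|^2=0$, we may take $E=(1,\pm i)$, and (9) gives $Q(E)=0$. The entries of $B$ lie in $K^*$, so also $Q(\bar E)=0$. But $[\bar E,e]\neq0$, and this contradicts (10).

So we can normalize $|E|^2=1$. The inclusion $P\in\mathfrak p$ says that $E\times AE$ is a multiple of $E$. Hence it is zero, and $AE=\sigma E$. Finally, $D(k\cdot E)=k\cdot(DE-AE)$ lies in $\mathfrak p$ by Lemma 2. So $DE$ is a multiple of $E$, and $|E|^2=1$ gives $DE=0$. ∎

We now write down the first compatibility conditions of (1) and (8). Put

$$T=n\times E,\qquad C=(\partial_jE_i),\qquad a=C^\top T.$$

Applying $D$ to $AE=\sigma E$ gives

$$HE=\lambda E,\qquad \lambda=-D\sigma-\sigma^2. \tag{11}$$

The gradients of $|E|^2=1$ and $E\cdot q=0$ give $C^\top E=0$ and $C^\top q=-\lambda E$. Thus

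$$C=T\otimes a-\rho^{-1}\lambda\,n\otimes E. \tag{12}$$

Differentiate $AE=\sigma E$ and $HE=\lambda E$ in space and use the equality of mixed derivatives:

$$\partial_EA=E\otimes\nabla\sigma-(A-\sigma)C,\qquad \partial_EH=E\otimes\nabla\lambda-(H-\lambda)C. \tag{13}$$

Finally, $DE=0$ implies $DC=-CA$. Applying $D$ to $C^\top q=-\lambda E$, we obtain

$$\lambda\,E\cdot Ay=(a\cdot y)\;q\cdot AT\qquad\text{for } y=T,\ n. \tag{14}$$

**Lemma 5.** *One of the following holds:*

- *(a) $E$ is constant and $\lambda=0$;*
- *(b) $n$ is constant;*
- *(c) $\lambda\neq0$, $HT=\lambda T$ and $a\cdot T\ne0$.*

*Proof.* Let $\lambda\neq0$. Add the components of $\delta E$ to the generators, with weight 0. Take a nonzero $L[k]$-linear map from the new graded module to $F$, and let $\varepsilon$ be the image of $\delta E$.

By Lemma 3 and (8), $\varpi=0$ and $b=\beta_1E$ for some $\beta_1\in F$. Linearizing $|E|^2=1$ and $E\cdot q=0$ gives $\varepsilon=\gamma T$ for some $\gamma\in F$. The elements $\beta_1,\gamma$ are not both zero. The corresponding derivation satisfies

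$$q'=E'=0,\qquad H'=0,\qquad A'=\beta_1E\otimes k,\qquad a'=\gamma k.$$

The forms $k\cdot T$ and $k\cdot n$ are linearly independent over $L$ in $F$. Applying the derivation to (14) gives $\lambda\beta_1=\gamma\,q\cdot AT$. Hence $\gamma\neq0$. In particular $(a\cdot T)'\neq0$, so $a\cdot T\neq0$.

The matrix $\partial_EH$ in (13) is symmetric, and therefore

$$(a\cdot n)(T\cdot HT-\lambda)=(a\cdot T)\,(n\cdot HT).$$

The derivation turns this into the same relation with $k$ in place of $a$. So $T\cdot HT=\lambda$ and $n\cdot HT=0$. Together with $E\cdot HT=0$, this gives (c).

Now let $\lambda=0$, so that $C=T\otimes a$. If $a=0$, we have (a). Assume that $a\neq0$. We claim that $HT=0$.

Suppose not. The matrix $\partial_EH=-HT\otimes a$ is symmetric, so $a$ is parallel to $HT$. In particular $a\cdot E=0$. Then (14) gives $q\cdot AT=0$. Hence $A$ is upper triangular in the frame $E,T,n$, and $Dn=DT=0$.

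By (2), $H$ is also upper triangular in this frame, and so it is diagonal. Thus $HT=hT$ and $a=\alpha T$ with $h\alpha\neq0$. The frame is constant along $E$, because $CE=0$ and $HE=0$.

Put $\theta=T\cdot AT-\sigma$. The diagonal entries of (13), together with $\operatorname{tr}A=0$, give

$$\partial_E(T\cdot AT)=-\alpha\theta,\qquad \partial_E(n\cdot An)=0,\qquad \partial_E\sigma=\alpha\theta,\qquad \partial_Eh=\partial_E\operatorname{tr}H=-\alpha h.$$

Applying $\partial_E$ to $\operatorname{tr}A^2+\operatorname{tr}H=0$, we find $h=-2\theta^2$. Since $\partial_E\theta=-2\alpha\theta$, it follows that $\partial_Eh=-4\alpha h$. Hence $\alpha h=0$, a contradiction.

So $HE=HT=0$, which means that $\nabla n=0$. Applying $D$ to $E\cdot n=0$ gives $E\cdot n_t=0$. The gradient of this relation is $(T\cdot n_t)\,a=0$. Also $n\cdot n_t=0$. Therefore $n_t=0$, and (b) holds. ∎

It remains to exclude these three cases. By Seidenberg's theorem we may regard $u,p,E,\rho$ as meromorphic functions on a domain in $\mathbb C^4$. All the equations and inequations above are preserved, and any identity proved for these functions holds in $L$. We work near a generic point, taken at $t=0$, and allow complex rotations and Galilean transformations. As in [3, 4], the pressure serves as a Lagrangian coordinate, $\eta=p$.

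**Lemma 6.** *In case (a), $\partial_Eu=0$.*

*Proof.* Direct the $x_3$-axis along $E$. Then $p,u_1,u_2$ and $\sigma=-\partial_1u_1-\partial_2u_2$ do not depend on $x_3$. By (11), $D\sigma=-\sigma^2$.

For the motion in the $(x_1,x_2)$-plane, choose a second Lagrangian coordinate $\xi$ so that the Jacobian $w=\partial(x_1,x_2)/\partial(\xi,\eta)$ equals 1 at $t=0$. Since $w_t=-\sigma w$, there is a function $m(\xi,\eta)$ such that

$$\sigma=\frac{m}{1+mt},\qquad (1+mt)\,w=1. \tag{15}$$

For $z=x_1\pm ix_2$ the momentum equations become linear:

$$z_{tt}=\mp i(1+mt)\,z_\xi .$$

A holomorphic solution of this equation is entire in $t$. To see this, put $z_0=z|_{t=0}+t\,z_t|_{t=0}$, and define $z_{j+1}$ by $(z_{j+1})_{tt}=\mp i(1+mt)(z_j)_\xi$ with zero initial data. Shrink the $\xi$-disc by a fixed amount $d$, in $j$ steps of size $d/j$. On any disc $|t|\le t_1$, Cauchy's inequality gives

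$$|z_j|\le c\,(cj/d)^j\,\frac{|t|^{2j}}{(2j)!},$$

with $c$ independent of $j$. So $\sum z_j$ converges for all $t$. Its sum is $z$, because the equation determines the Taylor series in $t$.

Thus $w$ is entire in $t$, and (15) is possible only if $m=0$. Hence $\partial_Eu=\sigma E=0$. ∎

**Lemma 7.** *In case (b), $q$ is constant.*

*Proof.* Direct the $x_3$-axis along $n$. Then $p=p(t,x_3)$, and so

$$x_3=Z(t,\eta),\qquad \rho Z_\eta=1,\qquad Z_{tt}=-\rho.$$

The horizontal acceleration is zero, so $(x_1,x_2)=\xi+tU(\xi,\eta)$ with $\xi=(\xi_1,\xi_2)$. Conservation of volume says that $Z_\eta\det(1+tU_\xi)$ does not depend on $t$. Hence $\rho$ is a polynomial in $t$, and then so are $Z$ and $Z_\eta$. The identity $\rho Z_\eta=1$ forces $\rho_t=Z_{t\eta}=0$. Finally, $\rho_\eta=-Z_{tt\eta}=0$. ∎

In case (c) the isobaric surfaces turn out to be concentric spheres, and the motion is of the type of Ovsyannikov's singular vortex [14].

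**Lemma 8.** *Case (c) is impossible.*

*Proof.* Put $R=\rho/\lambda$ and $\Pi=1-n\otimes n$. Since $HE=\lambda E$ and $HT=\lambda T$, we have $\nabla n=\Pi/R$. Equality of the mixed second derivatives of $n$ gives

$$(\partial_zR-n\cdot z)\,\Pi y=(\partial_yR-n\cdot y)\,\Pi z$$

for all vectors $y,z$. As $\Pi$ has rank 2, it follows that $\nabla R=n$. Therefore $x-Rn=x^0(t)$ depends only on time.

Applying $D$ twice to $E\cdot(x-x^0)=0$ gives $E\cdot x^0_{tt}=0$. By (12), the gradient of this relation is

$$(T\cdot x^0_{tt})\,a-\rho^{-1}\lambda\,(n\cdot x^0_{tt})\,E=0.$$

Since $a\cdot T\neq0$ and $\lambda\ne0$, we get $x^0_{tt}=0$. We may therefore take $x^0=0$. Then

$$x=Rn,\qquad q=\lambda x,\qquad E\cdot u=0.$$

The quantities $R$, $\rho=1/R_\eta$ and $\lambda$ are functions of $t,\eta$ alone, and $D$ acts on such functions as $\partial_t$.

Write $u=R_tn+UT$. The identity $D^2(R^2/2)=|u|^2-\lambda R^2$ shows that $U$ also depends only on $t,\eta$. Hence $T\cdot AT=R_t/R$. By (2), $n\cdot An=-\rho_t/\rho$. The condition $\operatorname{tr}A=0$ now gives $\sigma=\lambda_t/\lambda$, and (11) becomes $\lambda_{tt}=-\lambda^2$.

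Along a particle path $x_{tt}=-\lambda x$. So $Y=R^2=x\cdot x$ satisfies a linear equation of third order, and altogether

$$\lambda_{tt}=-\lambda^2,\qquad Y_{ttt}+4\lambda Y_t+2\lambda_tY=0,\qquad \lambda Y_\eta=2. \tag{16}$$

The first equation has the integral $\mu(\eta)=\lambda_t^2+\frac23\lambda^3$. If $\mu(\eta_0)\neq0$, then $\lambda(\cdot,\eta_0)=-6\wp(t-t_0)$ is a nonconstant elliptic function, and it has a zero. Join the initial time to this zero by a path that avoids the poles. The first two equations in (16) continue $\lambda$ and $Y$ along the path, holomorphically in $(t,\eta)$. The third equation then fails at the endpoint.

If $\mu\equiv0$, then $\lambda=-6s^{-2}$ with $s=t-t_0(\eta)$. The second equation gives

$$Y=c_1(\eta)s^{-4}+c_2(\eta)s+c_3(\eta)s^6.$$

The derivative $Y_\eta$ contains no term in $s^2$, whereas the third equation requires $Y_\eta=-s^2/3$. ∎

Since $E\cdot q=0$, the conclusions of Lemmas 6 and 7 both contradict Lemma 1. Thus the ideal $\mathfrak p$ does not exist, and we can state the result.

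**Theorem.** *Near every point of a dense open subset of its domain, a smooth solution of (1) with $\nabla p\neq0$ belongs to class I, II or III. There is a constant $c$ such that, for $r\ge1$,*

$$d_r(\mathrm I)=r^2+O(r),\qquad d_r(\mathrm{II})=\tfrac12r^2+O(r),\qquad r\le d_r(\mathrm{III})\le c\,r .$$

*Moreover, there is a finite collection of passive systems, whose initial data consist only of constants and functions of one variable, with the following property. Every solution of class III satisfies one of these systems near each point of a dense open set.*

*In particular, the general solution of (1) with $\nabla p\ne0$ depends on exactly two arbitrary functions of two variables. Such functions occur only in layered and columnar motions.*

*Proof.* The first assertion follows from the definition of class III. The upper bound for $d_r(\mathrm{III})$ has just been proved. The other estimates are obtained from the explicit solutions in Section 3.

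Let $\mathfrak P_1,\dots,\mathfrak P_N$ be the prime components of $\mathcal I$. The infinite jet of a solution of class III annihilates one of them at each point. Finitely many closed sets thus cover the domain, and the union of their interiors is dense.

For each $\mathfrak P_j$ take a characteristic set with respect to a ranking that respects the order of derivatives. Let $s_j\notin\mathfrak P_j$ be the product of its initials and separants. Where $s_j\neq0$, this set can be solved for its leading derivatives and gives a passive orthonomic system [8, Ch. IX]. Its parametric derivatives are algebraically independent modulo $\mathfrak P_j$. So at most $cr$ of them have order at most $r$, and the initial data contain no function of two or more variables.

There remain the solutions that annihilate both $\mathfrak P_j$ and $s_j$ on an open set, for some $j$. They form a subclass of III. Its ideal is strictly larger than $\mathcal I$: it contains $\sum\varphi_js_j\notin\mathcal I$, where $\varphi_j\notin\mathfrak P_j$ lies in all the other components. Repeat the construction for this subclass, which obeys the same bound on $d_r$. By the Ritt–Raudenbush theorem the process stops after finitely many steps. ∎

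## 2. Properties of solutions

**1.** The isobaric surfaces of any solution are material, so each of them can serve as a free boundary. Passing to a freely falling frame removes a uniform gravitational field and preserves the condition $Dp=0$. The theorem therefore applies equally to a heavy fluid.

**2.** In classes I and II the isobaric surfaces are planes or cylinders. Every solution whose isobaric surfaces have nonzero Gaussian curvature lies in class III. Hence no family of such solutions contains an arbitrary function of two variables.

**3.** The shape of a free boundary cannot be prescribed, even locally and at one instant. The $r$-jet of an isobaric surface is a rational function of the $r$-jet of $p$. By the theorem, such jets form a set of dimension $O(r)$ in class III, and the same is true for cylinders. The space of all $r$-jets of surfaces has dimension $r^2/2+O(r)$. Consequently, all isobaric surfaces of all solutions satisfy one fixed nontrivial algebraic differential equation. In particular, Gerstner's wave has no three-dimensional generalization with an arbitrary surface.

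**4.** Linear theory gives a different answer. On the solution $u=(0,0,-gt)$, $p=g(x_3+gt^2/2)$, the linearized system (3) is satisfied by

$$v=(\partial_2\chi,-\partial_1\chi,0),\qquad \pi=0,\qquad \chi=\chi(x_1,x_2,x_3+gt^2/2).$$

Here $\chi$ is an arbitrary function of three variables. Such perturbations are removed by the nonlinear compatibility conditions, which entered the proof through the derivation (7).

## 3. Exact solutions

**1.** In class I take $\nabla p=(0,0,g)$ with $g\neq0$. Up to the admitted transformations, $u_3=-gt$. In Lagrangian coordinates,

$$(x_1,x_2)=\xi+tU(\xi,\eta),\qquad x_3=\eta-\tfrac12gt^2,\qquad p=g\eta,$$

where $\eta$ now differs from the pressure by the factor $g$. The only remaining equation is $\det(1+tU_\xi)=1$. It is equivalent to

$$U=(\psi_{\xi_2},-\psi_{\xi_1}),\qquad \psi_{\xi_1\xi_1}\psi_{\xi_2\xi_2}=\psi_{\xi_1\xi_2}^2 .$$

If $U_\xi\equiv0$, the solution contains only functions of $\eta$. Near a point where $U_\xi\ne0$, a rotation makes $\psi_{\xi_1\xi_1}\neq0$, and the equation can be solved for $\psi_{\xi_2\xi_2}$. Its Cauchy data are two arbitrary functions of $(\xi_1,\eta)$. This gives $d_r(\mathrm I)=r^2+O(r)$.

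Taking $s=\psi_{\xi_1}$ and $\zeta=\xi_2$ as labels, we obtain the explicit form

$$x_1=\varphi(s,\eta)-\zeta f_s(s,\eta)+tf(s,\eta),\qquad x_2=\zeta-ts,\qquad x_3=\eta-\tfrac12gt^2,\qquad p=g\eta .$$

The functions $f$ and $\varphi$ are arbitrary, subject to $\varphi_s-\zeta f_{ss}\neq0$.

**2.** In class II let the solution be independent of $x_3$. Then $(u_1,u_2,p)$ solves the plane system, and $Du_3=0$. The plane solutions are listed in [4], and they contain only constants and functions of one variable. If $\xi,\eta$ are Lagrangian coordinates of the plane motion, then

$$u_3=W(\xi,\eta)$$

with an arbitrary function $W$. Hence $d_r(\mathrm{II})=r^2/2+O(r)$.

**3.** Any plane solution $(u_1,u_2,p_0)$ also generates the solution

$$u=(u_1,u_2,-gt),\qquad p=p_0+g\big(x_3+\tfrac12gt^2\big).$$

For Gerstner's wave this construction gives the known edge waves [15], seen in a falling frame. For circular motion, with $R^2=x_1^2+x_2^2$, it gives

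$$u=(-\omega(R)x_2,\ \omega(R)x_1,\ -gt),\qquad p_0=\int\omega^2(R)\,R\,dR ,$$

where $\omega$ is an arbitrary function. If $g\neq0$ and the first two derivatives of $p_0$ with respect to $R$ do not vanish, the isobaric surfaces have nonzero Gaussian curvature. The solution then lies in class III. The $r$-jet of $\omega$ ranges over an open set, so $d_r(\mathrm{III})\ge r$. Thus the linear bound in the theorem has the correct order.

## 4. Remarks on the paper of Peralta-Salas and Slobodeanu

Theorem 1.1 of [7] concerns analytic steady solutions of (1) in a smooth bounded domain. It assumes that the velocity is tangent to the boundary, and that the Bernoulli function is locally constant on the boundary and has no critical points there. The conclusion is that the flow is axisymmetric and the domain is toroidal.

For unsteady motions both conclusions fail, so class III cannot be reduced to axisymmetric motions even when the isobaric surfaces are closed. The following example is a rotating ellipsoid of Riemann's type [16], without gravitation. Define two matrices by

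$$\Omega y=(-y_2,\ y_1,\ 0),\qquad \Lambda y=\big(-\tfrac32(y_2+y_3),\ 0,\ 2y_1\big).$$

With $y=e^{-t\Omega}x$, put

$$u=e^{t\Omega}(\Omega+\Lambda)y,\qquad p=2y_1^2+\tfrac12y_2^2+\tfrac32(y_2+y_3)^2 .$$

Then $\operatorname{div}u=0$ and $Dy=\Lambda y$, from which $Dp=0$. Furthermore,

$$e^{-t\Omega}Du=(\Omega^2+2\Omega\Lambda+\Lambda^2)y=-\big(4y_1,\ 4y_2+3y_3,\ 3y_2+3y_3\big)=-\nabla_yp .$$

So this is an analytic, time-periodic solution of (1). The eigenvalues of its pressure Hessian are $4$ and $(7\pm\sqrt{37})/2$. Its isobaric surfaces are therefore triaxial ellipsoids, and they rotate uniformly about an axis that is not a principal one.
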